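# The Domain of Analyticity of the Free Energy of a Closed 3-Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis, Lê and Mariño showed that the genus $g$ parts of the $U(N)$ free energy of a closed 3-manifold converge in a common disk. We prove an effective form of their theorem for $U(N)$, $O(N)$ and $Sp(N)$, with sharp exponents in terms of a surgery presentation. We then disprove two strengthenings that they asked about. The radius of convergence depends on the genus, even for integral homology spheres, and the singularities of the planar limit can accumulate at a finite point. As an illustration, we compute the planar limit of a closed hyperbolic manifold.

*Key words:* Chern–Simons theory; LMO invariant; free energy; planar limit; Gevrey series; cubic maps; Seifert manifolds; $O(n)$ model.

## 1 Introduction

### 1.1 The free energy of a closed 3-manifold

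Let $Z_M$ be the LMO invariant [LMO] of a closed oriented 3-manifold $M$. For rational homology spheres we use the Aarhus normalization [BGRT], in which the degree $n$ part is divided by $|H_1(M)|^n$. Applying the $\mathfrak{gl}_N$ weight system and setting $\tau=N\hbar$ gives the *free energy*
$$F_M=\log W_{\mathfrak{gl}_N}(Z_M)=\sum_{g}\hbar^{2g-2}F_{M,g}(\tau),\qquad F_{M,g}(\tau)=\sum_{d\ge1}a_{M,g,d}\,\tau^d .$$
The coefficient $a_{M,g,d}$ comes from graphs of degree $n=2g-2+d\geq1$. The same definition applies to $O(N)$ and $Sp(N)$, where $g$ may be a half-integer. Let $\rho_{M,g}$ be the radius of convergence of $F_{M,g}$. The main theorem of [GLM] says that, for $U(N)$,
$$|a_{M,g,d}|\le C_M^{\,n}\,(2g)! \tag{1.1}$$
for an unspecified constant $C_M$. It confirms 't Hooft's prediction that $\inf_g\rho_{M,g}>0$.

### 1.2 Earlier work and two questions

The proof of (1.1) combines the norm estimates of [GL] with the map asymptotics of [BGR]. Its extension to $O(N)$ and $Sp(N)$ was reduced in [GLM, GM] to an asymptotic formula for non-orientable maps, on which see [Ca].

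More is known for Seifert manifolds, whose free energy is that of a matrix model [BL, Ma]. When the fundamental group is finite, the spectral curve is algebraic and topological recursion computes every genus from it [BE, BB]. Similarly, the singularities in the loop expansion of a knot all come from the Alexander polynomial. It is therefore natural to ask, as in [GLM, Question 7.1]:

* Is $\rho_{M,g}$ independent of $g$?
* Do the $F_{M,g}$ continue analytically outside one set of singularities?

### 1.3 Statement of our results

Suppose a framed link is the closure of a braid with $m$ strands and $k$ crossings, and its framings differ from the blackboard framings by integers $f_i$. We define its *size* to be
$$w=m+k\log(2m)+\sum|f_i| .$$
If its linking matrix $\Lambda$ is invertible, let $\kappa$ be the largest absolute value of an entry of $\Lambda^{-1}$. Throughout, $C$ denotes an absolute constant that may change from line to line.

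**Theorem 1.1.** *The following bounds hold for each of $U(N)$, $O(N)$ and $Sp(N)$.*

*(a) If $M$ is obtained by surgery on a blackboard-framed diagram with $c$ crossings, and every component meets a crossing, then*
$$|a_{M,g,d}|\le (C\,4^{c})^n(2g)! .$$

*(b) If $M$ is a rational homology sphere obtained by surgery on a closed braid of size $w$, then*
$$|a_{M,g,d}|\le (C\,w^4\kappa^3)^n(2g)! .$$

*Even for integral homology spheres, $4^c$ cannot be replaced by a subexponential function in (a), and neither exponent can be lowered in (b).*

In particular $\rho_{M,g}\geq 4^{-c}/C$ for all $g$. The first question asks whether the common disk can be enlarged to the disk of convergence of the planar limit. It cannot.

**Theorem 1.2.** *For every $0<\epsilon<1$ there is an integral homology sphere $M$ with*
$$\rho_{M,1}=\rho_{M,2}=\rho_{M,3}=\cdots<\epsilon,\qquad \rho_{M,0}>\rho_{M,1}^{\,\epsilon}.$$
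*In the disk $|\tau|<\rho_{M,1}^{\,\epsilon}$, all the $F_{M,g}$ with $g\ge1$ are singular at the same seven points and nowhere else. There $F_{M,1}$ has logarithmic singularities, and $F_{M,g}$ has poles of order exactly $2g-2$ for $g\geq2$.*

Thus $\rho_{M,0}/\rho_{M,1}$ is unbounded. The singularities come from a mode that is odd under charge conjugation, and the planar limit does not see such a mode. Related mechanisms are familiar in physics, from double-trace matrix models [DDSW] and from charge conjugation breaking at large $N$ [UY].

The second question also has a negative answer if the singular set is to be discrete, as it is for knots and lens spaces.

**Theorem 1.3.** *There are a Seifert fibered rational homology sphere and a closed hyperbolic manifold such that, for each of them, the continuation of $F_{M,0}$ has infinitely many branch points in a bounded real interval. There is no closed discrete set $S\subset\mathbb C$ such that $F_{M,0}$ continues along every path in $\mathbb C\setminus S$.*

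### 1.4 Some calculations

Theorem 1.3 follows from a closed formula. Let $r\ge5$ and $e\in\frac r2+\mathbb Z$. Let $X_{r,e}$ be obtained by surgery on an unknot with framing $\frac r2-e$ together with $r$ meridians of framing $2$. This is a Seifert manifold with $r$ exceptional fibers of order two. Put $\alpha=r-2$ and
$$t(q)=4\sum_{l\ \mathrm{odd}}\frac1l\,\frac{q^l(1+q^l)}{(1-q^l)(1-\alpha q^l+q^{2l})},\qquad 
\Pi(q)=\prod_{j\ge1}\frac{1-\alpha q^{2j-1}+q^{4j-2}}{1-\alpha q^{2j}+q^{4j}} .$$
Both functions are meromorphic in $|q|<1$.

**Theorem 1.4.** *(a) If $M=X_{r,e}$ with $e\neq0$, then*
$$\tau=4e\,t(q),\qquad F_{M,0}'''(\tau)=\frac{\Pi(q)^4}{16\,e\,q}-\frac12\coth\frac\tau2+\mathrm{const}.$$

*(b) If $M=X_{r,0}$, then*
$$\tau=2^{2-r}t(q),\qquad F_{M,0}'''(\tau)=2^{r-4}\,\frac{\Pi(q)^4}{q}-\frac1\tau .$$
*With $r=6$, this formula also holds for a closed hyperbolic manifold with $b_1=1$.*

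Part (b) supplies an example for [GLM, Question 7.2]. The matrix model behind the theorem is an $O(n)$ model with $n=\alpha>2$, whose homogeneous equation was solved by Eynard and Kristjansen [EK]. Suyama [Su1, Su2] studied this same matrix model in supersymmetric Chern–Simons theory. He gave integral formulas for the resolvent and the coupling, found that the coupling has poles, and investigated branch points of the planar free energy. Section 5 derives the series above directly and deduces that the branch points accumulate.

## 2 The LMO invariant of a closed braid

### 2.1 Presentations

A *diagram* $D$ is a vertex-oriented uni-trivalent graph. It has $v(D)$ trivalent vertices, and $\deg D$ is half its total number of vertices. A *strut* is a single edge. We use the following standard notation [B-N, BLT]:

* $\chi$ is the symmetrization map, and $\#$ is the product along a skeleton.
* $\Omega=\exp\sum b_{2j}\omega_{2j}$ is the wheels element, where $\sum b_{2j}x^{2j}=\frac12\log\frac{\sinh(x/2)}{x/2}$.
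* $Z$ is the framed Kontsevich integral. Its value on the unknot is $\nu=\chi\Omega$.
* $\check Z(L)$ is $Z(L)$ with one extra copy of $\nu$ on each component.

A *presentation* of a series $V$ of connected diagrams with colored legs is an expression, modulo AS and IHX,
$$V=\sum_D\frac1{|\mathrm{Aut}\,D|}\sum_\varphi c(D,\varphi)\,D_\varphi .$$
Here $D$ runs over connected uncolored diagrams, $\varphi$ runs over colorings of the legs, and $c$ is complex-valued and invariant under isomorphism. Put $\|V\|_D=\sum_\varphi|c(D,\varphi)|$. A bound on $\|V\|_D$ means that some presentation satisfies it for all $D$. This is a variant of the $\ell^\infty$ Gromov norm of [GLM].

We will use the usual Feynman rule, which follows from the orbit–stabilizer formula. Suppose a series is obtained by assembling unordered collections of pieces in all possible ways, with weights that are multiplicative over connected components. Then its logarithm has a presentation in which $c(D,\varphi)$ is the total weight of the decompositions of $D_\varphi$ into pieces.

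For example, write $\frac12\Lambda$ for the combination of struts given by a symmetric matrix $\Lambda$, and suppose $V$ has no struts. The Gaussian integral $\int\exp(\frac12\Lambda+V)$ glues the legs of $e^V$ in pairs using $-\Lambda^{-1}$. For a connected trivalent graph $G$ this gives
$$\Big\|\log\int\exp(\tfrac12\Lambda+V)\Big\|_G\le\sum_{S}\kappa^{|S|}\prod_j\|V\|_{D_j}. \tag{2.1}$$
The sum is over sets $S$ of edges of $G$, and the $D_j$ are the pieces obtained by cutting along $S$.

### 2.2 The Kontsevich integral

We need a bound for each connected diagram after $\chi^{-1}$ has been applied. Working with closed braids lets us obtain it without an associator, and independently of the estimates in [GL, GLM].

**Proposition 2.1.** *Let $L$ be a closed braid of size $w$ with linking matrix $\Lambda$. Each of $Z(L)$ and $\check Z(L)$ is the closure of an element $\chi\exp(\frac12\Lambda+V)$, where $V$ has no struts and*
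$$\|V\|_D\le(Cw)^{\deg D}.$$

*Proof.* By [LM], the Kontsevich integral of the blackboard-framed closure of a braid $\beta$ is the closure of $Z(\beta)\Delta^{(m)}(\nu)$, where $\Delta^{(m)}$ denotes $m$-fold cabling. For $Z(\beta)$ we may use the holonomy of the connection
$$\frac1{2\pi i}\sum_{a<b}t_{ab}\,d\log(z_a-z_b)$$
along any geometric representative. Indeed, a change of base point conjugates the holonomy, and $\Delta^{(m)}(\nu)$ is central.

Place the strands at $1,\dots,m$ and realize each crossing as a half turn of two neighbors. The total variation of the coefficients of the connection during one crossing is at most $\frac12+\sum_{j\le m}1/j$.

Cut each component of $L$ open at a point. Then $Z(L)$ and $\check Z(L)$ are sums over unordered collections of independent pieces, whose legs are placed on the skeleton according to complex measures. The pieces are of two kinds.

* *Chords* come from the holonomy and from the factors $\exp_\#(f_i\cdot\text{chord}/2)$. In the second case the two ends of a chord are adjacent. Their total mass is at most $Cw$.
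* *Wheels* come from the copies of $\nu=\chi\Omega$. Their legs are placed independently and uniformly. The wheel with $2j$ legs has mass at most $|b_{2j}|(m^{2j}+m)\le w^{2j}$.

Thus a piece $P$ has weight $|\mathrm{Aut}\,P|\cdot\text{mass}\le(Cw)^{\deg P}$.

Now apply $\chi^{-1}$. The multilinear part of the Baker–Campbell–Hausdorff formula [Re] gives
$$x_1\cdots x_k=\chi\sum_\pi\prod_{B\in\pi}\mathsf e(B),\qquad
\mathsf e(x_1,\dots,x_j)=\sum_{\sigma\in S_j}\frac{(-1)^{\mathrm{des}\,\sigma}}{j^2\binom{j-1}{\mathrm{des}\,\sigma}}\,[x_{\sigma1},[x_{\sigma2},\dots,x_{\sigma j}]] .$$
Here $\pi$ runs over set partitions of the factors, each block $B$ is taken in its given order, and $\mathrm{des}$ counts descents.

By STU, the same identity holds for legs on an interval. So $\chi^{-1}$ grafts combs onto the legs in all possible ways, where a comb is the rooted tree of a nested bracket. Grafting preserves degree. The weight of a comb has modulus at most $1$ and depends only on the positions of the legs entering it. Hence the Feynman rule applies.

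A decomposition of a connected diagram $D$ into combs and pieces is determined by the sizes of the combs rooted at its legs. There are therefore at most $4^{\deg D}$ decompositions. The positions of the pieces determine the colors of the legs of $D$. So each decomposition, summed over colorings, contributes at most $(Cw)^{\deg D}$. Finally, the strut part of the Kontsevich integral is the linking matrix. ∎

### 2.3 Surgery

**Proposition 2.2.** *Let $M$ be obtained by surgery on $L$ as above, and let $G$ be a connected trivalent graph of degree $n$. Put $r_i=\sum_j|\Lambda_{ij}|$. Then*
$$\|\log Z_M\|_G\le\Big(Cw^4\prod_i(2r_i+1)\Big)^n .$$
*If $\Lambda$ is invertible, then also $\|\log Z_M\|_G\le(Cw^4\kappa^3)^n$.*

*Proof.* Take $V$ from Proposition 2.1 for $\check Z(L)$. Let $\sigma_\pm\le w$ be the numbers of positive and negative eigenvalues of $\Lambda$, and let $Z_\pm$ be the Gaussian integrals of $\check Z$ for the $\pm1$-framed unknots. For an invertible complex symmetric matrix $\Lambda'$, put
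$$\mathcal Z(\Lambda')=Z_+^{-\sigma_+}Z_-^{-\sigma_-}\int\exp(\tfrac12\Lambda'+V).$$
The graph $G$ has $3n$ edges, and cutting along $S$ produces pieces of total degree $n+|S|$. Hence (2.1) gives
$$\|\log\mathcal Z(\Lambda')\|_G\le (Cw)^n\big(1+Cw\,\kappa(\Lambda')\big)^{3n}. \tag{2.2}$$
If $\Lambda$ is invertible, then $Z_M=\mathcal Z(\Lambda)$, and $1\le\kappa r_1\le2w\kappa$. This proves the second bound.

For the first bound we use [BGRT, III, Proposition 1.3]. It says that, up to degree $n$, the $n$th integration map of [LMO] is $\pm(\det\Lambda')^n$ times Gaussian integration. The former is polynomial in $\Lambda'$ and is defined for singular matrices too.

Consequently, for a fixed sign, multiplying the degree $n$ part of $\mathcal Z(\Lambda')$ by $(\pm\det\Lambda')^n$ gives a series whose coefficients are polynomials in $\Lambda'$. Its value at $\Lambda'=\Lambda$ is the invariant of [LMO]. This rescaling commutes with taking logarithms.

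Put $\Lambda'=\Lambda+\mathrm{diag}(z_i)$. The value of a polynomial at $z=0$ is its average over the torus $|z_i|=r_i+1$. On this torus, diagonal dominance gives $\kappa(\Lambda')\le1$, and $|\det\Lambda'|\le\prod(2r_i+1)$. Now average (2.2). For rational homology spheres, division by $|H_1(M)|^n$ only improves the bound. ∎

## 3 Weight systems and cubic maps

### 3.1 Counting maps

The following elementary bound replaces the asymptotics of [BGR]. It is uniform in the genus and includes non-orientable surfaces. Its proof uses the tree–cotree decomposition [Ep].

**Lemma 3.1.** *There are at most $C^n(2g)!$ connected cubic maps with $2n$ vertices on closed surfaces of Euler characteristic $2-2g$.*

*Proof.* Choose a spanning tree $T$. Then choose a spanning tree $T^*$ of the dual map that crosses no edge of $T$. Exactly $2g\le n+1$ edges remain. Together with $T$ they form a map with a single face, and the edges crossed by $T^*$ are disjoint chords in that face. The map is therefore determined by:

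* the plane tree $T$ with its $2n+2$ free half-edges, in at most $4^{2n}$ ways;
* the $4g$ half-edges that belong to the remaining edges, in at most $2^{2n+2}$ ways;
* their pairing and twisting, in at most $2^{2g}(4g-1)!!\le4^{2g}(2g)!$ ways;
* a non-crossing matching of the other half-edges, in at most $2^{2n+2}$ ways. ∎

### 3.2 Proof of the bounds in Theorem 1.1

Let $G$ be a connected trivalent graph of degree $n$. By [B-N], $W_{\mathfrak{gl}_N}(G)$ is a sum over *markings*, which keep or reverse the cyclic order at each vertex. A marking turns $G$ into a map, say of genus $g$ with $d$ faces, and contributes
$$\pm\hbar^nN^d=\pm\hbar^{2g-2}\tau^d .$$
For $\mathfrak{so}_N$ and $\mathfrak{sp}_N$ one twists edges instead, and $\hbar$ is rescaled by a constant. In every case a given map arises from at most $C^n$ marked graphs. Lemma 3.1 therefore gives
$$|a_{M,g,d}|\le C^n(2g)!\,\max_{\deg G=n}\|\log Z_M\|_G .$$
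Part (b) now follows from Proposition 2.2.

For (a), Vogel's algorithm [Vo] turns the diagram into a closed braid with at most $2c$ strands and $O(c^2)$ crossings. It uses only second Reidemeister moves, so it preserves the framing. Thus $w\le Cc^3$. Moreover $\sum r_i\le c$, so $\prod(2r_i+1)\le3^c$. Since $c^{12}3^c\le C4^c$, part (a) follows. ∎

### 3.3 Sharpness

For integral homology spheres, $a_{M,0,3}$ is a fixed nonzero multiple of the Casson invariant.

First close the braid $[\sigma_1^{2k},\sigma_2^{2k}]$ and give each component framing $1$. Then $w=O(k)$ and $\kappa=1$. The proper sublinks are trivial and the triple linking number is $\pm k^2$. So the Casson invariant is $\pm k^4$ by [Ho, Co]. The exponent $4$ is therefore sharp.

Next let $U$ be the $k\times k$ matrix with $1$ on the diagonal, $2$ just above it, and $0$ elsewhere. Take three split chains of unknots, each with linking matrix $U^TU$. The largest entry of $(U^TU)^{-1}$ is the $(1,1)$ entry, $\kappa=(4^k-1)/3$.

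Insert the $j$th power of the Borromean braid between the first components of the three chains. Its Kontsevich integral is $\exp j(\pm Y+\cdots)$, where $Y$ is the tripod and the omitted diagrams have at least two trivalent vertices. Only diagrams with two trivalent vertices contribute to $Z_M$ in degree one. So the coefficient of the theta graph $\Theta$ is a quadratic polynomial in $j$. Its leading term is $\pm\frac12\kappa^3j^2$, obtained by gluing two tripods.

Hence $|a_{M,0,3}|\ge\kappa^3/C$ for some $j\in\{0,1,2\}$. Here $c=O(k)$ and $w$ is polynomial in $k$. This proves the remaining assertions of Theorem 1.1. ∎

## 4 Dependence of the radius on the genus

### 4.1 A family of homology spheres

Start with the graph of a cube and choose two antipodal vertices. At each of them, attach two legs to one incident edge and one leg to another. Call the result $\Gamma$. It has 14 trivalent vertices, 6 legs and degree 10. In this section, $\langle\,\cdot\,\rangle$ glues legs in pairs in all possible ways, with a factor $-1$ for each pair.

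**Lemma 4.1.** *Fix an integer $p>14$. There are a knot $K$ and an integer $\mu>0$ with the following property. If $M_A$ is obtained by $+1$ surgery on the connected sum of $A\geq1$ copies of $K$, then*
$$Z_{M_A}=e^{AR_0}\,\frac{\langle\Omega^2\exp(AR+A\mu\Gamma)\rangle}{\langle\Omega^2\rangle}. \tag{4.1}$$
*Here $R_0$ is a finite combination of connected closed diagrams. The series $R$ consists of connected diagrams with $v(D)\ge p$, and $\|R\|_D\le C_K^{v(D)}$. Neither depends on $A$.*

*Proof.* Let $\partial_\Omega$ glue all legs of $\Omega$ to some legs of a diagram. This operator preserves degree. We use the wheeling theorem, that $\Upsilon=\chi\partial_\Omega$ is an algebra isomorphism, and the identity $\partial_\Omega\Omega=\langle\Omega,\Omega\rangle\Omega$ [BLT]. Here $\langle\Omega,\Omega\rangle$ is the closed series obtained by gluing all legs of one copy of $\Omega$ to all legs of another.

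The invariant $z(K)=\chi^{-1}\log_\#(Z(K)\nu^{-1})$ of zero-framed knots is rational and additive under connected sum. Truncated in degree $\le p$, it takes values in the rational span of the connected diagrams with legs of degrees $2,\dots,p$. Its image is a group, by Gusarov's theorem [Gu]. It spans this space, by the universality of $Z$ [B-N]. So the image contains a positive multiple of every element of the space.

Let $\xi$ be the part of $\partial_\Omega\Gamma$ that has legs. Choose $K$ and $\mu$ so that $z(K)=\mu\xi$ up to degree $p$. The element $\partial_\Omega^{-1}\xi$ differs from $\Gamma$ by closed diagrams of degree $10$. Therefore
$$P:=\log\Upsilon^{-1}(Z(K)\nu^{-1})=\partial_\Omega^{-1}z(K)=\mu\Gamma+R_0+R,$$
where $R$ has degree greater than $p$.

To bound $R$, write
$$P=\log\partial_{\Omega^{-1}}\chi^{-1}Z(K)-\log\partial_{\Omega^{-1}}\Omega .$$
In either term, a decomposition of a connected diagram $D$ is specified by a set of oriented edges. The attached wheels have weights $2j|b_{2j}|\le1$, and the other pieces have total degree $\deg D$. Proposition 2.1 thus gives $\|P\|_D\le C_K^{\deg D}$. A connected diagram has $\deg D\le v(D)+1$, so $R$ has the stated properties after enlarging $C_K$.

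Finally, let $\mathsf I$ be the strut. The wheeling theorem shows that $\Upsilon^{-1}\check Z$ of the $+1$-framed connected sum is
$$\lambda\,\Omega^2\exp(\mathsf I/2+AP),$$
where $\lambda$ is an invertible closed series independent of $A$. The operator $\partial_\Omega$ does not change a Gaussian integral, because the integral of a derivative vanishes; see [BL]. Dividing by the case $A=0$ gives (4.1). ∎

Put $s=A\mu$ and $U=2\log\Omega+AR$. The lower bound $v(D)\geq p$ on the diagrams of $R$ gives
$$\|U\|_D\le(C_KA^{1/p})^{v(D)}. \tag{4.2}$$

### 4.2 The weight of $\Gamma$

The $\mathfrak{gl}_N$ weight system sends a diagram with $v$ trivalent vertices and $\ell$ legs to $\hbar^{(v-\ell)/2}$ times an invariant polynomial in a matrix $x$. It sends $\langle\,\cdot\,\rangle$ to the formal Gaussian average with $\langle x_{ab}x_{cd}\rangle=-\hbar\,\delta_{ad}\delta_{bc}$.

For diagonal $x$, we compute $W(\Gamma)$ by marking the eight vertices of the cube and labeling the resulting faces by indices in $\{1,\dots,N\}$. A leg on an edge between faces labeled $a$ and $b$ contributes $\pm(x_a-x_b)$.

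The cube is planar and 3-connected. So exactly two markings have genus zero, and they are mirror images. They contribute equally, since the numbers of vertices and legs are even. In these markings, the three faces at one chosen vertex are distinct from the three faces at the other. Choosing the orientation of $\Gamma$ suitably, we obtain
$$W(\Gamma)=2\phi^2+\Gamma',\qquad 
\phi=\hbar^2\sum_{a,b,c}(x_a-x_b)^2(x_a-x_c)=\tau^2\,\mathrm{tr}\,x_0^3 .$$
Here $x_0$ is the traceless part of $x$, and $\Gamma'$ collects the markings of positive genus.

Up to sign, $\phi/\hbar$ is the weight of a theta graph with three legs, with a fixed planar marking at its two original vertices. This *theta piece* has five trivalent vertices. Gluing pieces therefore produces cubic maps, and we get an expansion
$$\Phi(u):=\log\big\langle\exp(W(U)+s\Gamma'+u\phi)\big\rangle=\sum_{h,k\ge0}\hbar^{2h-2+k}\,\Phi_{h,k}(\tau)\frac{u^k}{k!}.$$
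The series $\Phi_{h,k}$ counts connected maps of genus $h$ with $k$ theta pieces.

**Lemma 4.2.** *The series $\Phi_{h,k}$ vanishes for odd $k$. There is a constant $c_0>0$, independent of $A$, such that every $\Phi_{h,k}$ is analytic on the closed disk $|\tau|\le r_A:=c_0A^{-2/p}$. On this disk,*
$$\Phi_{0,2}=-3\tau^7(1+\varepsilon_2),\qquad\Phi_{0,4}=648\,\tau^{12}(1+\varepsilon_4),\qquad|\varepsilon_2|,|\varepsilon_4|\le\frac{|\tau|}{2r_A}.$$

*Proof.* The map $x\mapsto-x^T$ is an automorphism of the metrized Lie algebra $\mathfrak{gl}_N$, and invariant polynomials are unchanged by transposition. So $W(U)$ is even in $x$. Also $\Gamma'$ is even and $\phi$ is odd. Hence $\Phi$ is even in $u$.

The pieces from $\Gamma'$ give disjoint subsurfaces of positive genus. So a map of genus $h$ contains $j\le h$ of them. If the map has $2n$ vertices, then $v=2n-5k-14j$ of these vertices lie in pieces from $U$. The map has at most $C^n$ decompositions into marked pieces. By (4.2) and Lemma 3.1, the contribution of all such maps to $\Phi_{h,k}$ is a multiple of $\tau^{n+2-2h}$, with coefficient of modulus at most
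$$k!\,(2h)!\,s^j\,C^n\,(C_KA^{1/p})^{v}.$$
Only finitely many $j$ occur. This proves analyticity in a disk of radius proportional to $A^{-2/p}$.

When $h=0$ we have $j=0$. After decreasing $c_0$, the terms with $v>0$ sum to errors of the stated size.

The terms with $v=0$ are the planar Gaussian cumulants of $\phi$. In the propagator of $x_0$, the trace correction cancels every planar map that has a bridge. There remain the bridgeless planar pairings of labeled cubic vertices. For two vertices there are $3$ of these. For four vertices there are $162+486=648$, from the tetrahedron and from the graph with two double edges. ∎

### 4.3 Proof of Theorem 1.2

Fix $p>14/\epsilon$. The factors $e^{AR_0}$ and $\langle\Omega^2\rangle^{-1}$ in (4.1) contribute series that are analytic in a disk independent of $A$ and $g$, by (2.1) and Lemma 3.1. We may ignore them. The remaining factor has weight
$$\big\langle\exp(W(U)+s\Gamma'+2s\phi^2)\big\rangle=\exp(2s\,\partial_u^2)\,e^{\Phi(u)}\Big|_{u=0}.$$

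Its logarithm is a sum over connected graphs. Each edge has weight $4s$, and a vertex of type $(h,k)$ has valence $k$ and weight $\Phi_{h,k}$. A graph contributes to the genus $g$ given by
$$2g-2=\sum_{\text{vertices}}(2h-2+k).$$
Equivalently, $g$ is the first Betti number of the graph plus $\sum h$.

All valences are even, so the only trees are single vertices. Put $\mathcal D=1-4s\Phi_{0,2}$. In genus zero we get only $\Phi_{0,0}$. In genus one we get $\Phi_{1,0}$ and the cycles of vertices of type $(0,2)$:
$$F_0=\Phi_{0,0},\qquad F_1=\Phi_{1,0}-\tfrac12\log\mathcal D .$$

For $g\ge2$, summing over chains of vertices of type $(0,2)$ replaces the edge weight by $4s/\mathcal D$. Every other vertex with $k>0$ satisfies $k/2\le2h-2+k$, with equality only for type $(0,4)$. So finitely many graphs remain, and each has at most $2g-2$ edges. Equality holds exactly when all vertices have type $(0,4)$. Thus
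$$F_g=\gamma_g\,\Phi_{0,4}^{\,g-1}\Big(\frac{4s}{\mathcal D}\Big)^{2g-2}+\frac{H_g}{\mathcal D^{2g-3}},$$
where $H_g$ is analytic on $|\tau|\le r_A$. The constant $\gamma_g>0$ is the sum of $1/|\mathrm{Aut}|$ over connected four-valent graphs with $g-1$ vertices.

By Lemma 4.2, $\mathcal D=1+12s\tau^7(1+\varepsilon_2)$. Since $p>14$, we have $sr_A^7\to\infty$ as $A\to\infty$. For large $A$, Rouché's theorem gives exactly seven zeros of $\mathcal D$ in $|\tau|\le r_A$. In the variable $\zeta=(12s)^{1/7}\tau$, the function $\mathcal D$ converges locally uniformly to $1+\zeta^7$. So these zeros are simple, and their moduli are asymptotic to $(12\mu A)^{-1/7}$. The function $\Phi_{0,4}$ does not vanish at them.

The singularities in $|\tau|\le r_A$ are therefore as stated. All $\rho_{M_A,g}$ with $g\ge1$ are equal, and
$$\rho_{M_A,1}\sim(12\mu A)^{-1/7},\qquad\rho_{M_A,0}\ge c_0A^{-2/p}.$$
Since $2/p<\epsilon/7$, we may take $M=M_A$ for any sufficiently large $A$. ∎

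## 5 The planar limit of a Seifert manifold

### 5.1 Reduction to a matrix model

For $e\ne0$, Bar-Natan and Lawrence [BL, Section 5.2] prove that
$$Z_{X_{r,e}}=\langle\Omega,\Omega\rangle^{-1}\exp(\lambda_e\Theta)\,\Big\langle\exp\frac{\mathsf I}{2e},\ \Omega_x^{2-r}\,\Omega_{x/2}^{\,r}\Big\rangle . \tag{5.1}$$
The brackets glue all legs of one argument to all legs of the other. The scalar $\lambda_e$ is affine in $e$ on each half-line.

We also need the case $e=0$. Apply the $n$th integration map of [LMO] to the surgery link, and normalize with the numbers $\sigma_\pm$ belonging to $e=0$. The result is a polynomial in $e$. For $e>0$ there is one more negative eigenvalue, so this polynomial equals $(2^re)^nZ_-Z_{X_{r,e}}$ up to degree $n$. The degree $j$ part of (5.1) has a pole of order at most $j$ at $e=0$. Setting $e=0$ thus leaves only the top pole:
$$Z_{X_{r,0}}=\big\langle\exp(2^{r}\mathsf I/2),\ \Omega_x^{2-r}\,\Omega_{x/2}^{\,r}\big\rangle. \tag{5.2}$$

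The weight of $\Omega_x$ is $\prod_{i<j}\frac{\sinh((x_i-x_j)/2)}{(x_i-x_j)/2}$. Put $x=2z$. The last bracket in (5.1), and the bracket in (5.2), become the formal Gaussian average of $\prod_{i<j}e^{E(z_i-z_j)}$, where
$$E(z)=2\log\frac{\sinh(z/2)}{z/2}-\alpha\log\cosh\frac z2 .$$
The average is over Hermitian matrices of variance $g_s$, with $g_s=\hbar/4e$ in (5.1) and $g_s=2^{r-2}\hbar$ in (5.2). Write its logarithm as $g_s^{-2}\mathcal F(t)+\cdots$, where $t=Ng_s$. We will prove that
$$t=t(q),\qquad\mathcal F'''(t)+\frac1t=\frac{\Pi(q)^4}{4q}. \tag{5.3}$$

### 5.2 Varying the support

The next lemma holds for every even analytic $E$ with $E(0)=0$. The method of varying the interval goes back to Krein [Kr]; compare also [BR]. Put $L(z)=2\log|z|+E(z)$. Call a density on $(-b,b)$ *admissible* if it has the form $h(z)/(\pi\sqrt{b^2-z^2})$, with numerator $h$ even and analytic on $[-b,b]$.

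**Lemma 5.1.** *For small $b>0$ there is a unique admissible density $\nu_b$ of mass one such that $L*\nu_b$ is constant on $(-b,b)$. Let $h_b$ be its numerator. Define $t(b)$ by $t(0)=0$ and $db/dt=2h_b(b)^2/b$. Then*
$$\mathcal F'''(t)+\frac1t=\Big(\frac{db}{dt}\Big)^2 .$$

*Proof.* Rescale $z=bx$. The logarithmic part of $L$ sends $T_j(x)/(\pi\sqrt{1-x^2})$ to $-2T_j(x)/j$, where $T_j$ is the Chebyshev polynomial and $j\ge1$. The rest is an analytic kernel of size $O(b^2)$. A Neumann series therefore gives unique admissible solutions, of any prescribed mass, to the equations
$$L*f=\text{const}\qquad\text{and}\qquad L*f=z^2/2+\text{const}.$$
In the variable $x$, their numerators are analytic in $b^2$.

For the second equation, choose the mass $t(b)=b^2/4+O(b^4)$ so that the numerator vanishes at $\pm b$. Call the solution $\mu_b=H(z,b)\sqrt{b^2-z^2}$. We will see at the end that this $t(b)$ is the function in the statement.

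Let $m_k$ be the moments of $\mu_b$. They are analytic in $t$, and $m_k=O(t^{1+k/2})$. Integrating $(L*\mu_b)'=z$ against $z^k\mu_b$ gives
$$m_{k+1}=\sum_{i+j=k-1}m_im_j+\iint z^kE'(z-z')\,\mu_b(z)\mu_b(z')\,dz\,dz' .$$
These are the planar Schwinger–Dyson equations. Together with $m_0=t$, they determine such moments order by order in $t$. So the $m_k$ are the planar moments of the formal model.

Differentiating the Gaussian average with respect to $g_s$ gives $t\mathcal F'-2\mathcal F=\frac12(m_2-t^2)$. Hence
$$\mathcal F'''+\frac1t=\frac1{2t}\frac{d^2m_2}{dt^2}. \tag{5.4}$$

The density $\partial_b\mu_b$ is admissible and has constant potential. So $\partial_b\mu_b=t'(b)\nu_b$. The distribution $(\partial_z^2-\partial_b^2)\mu_b$ is also admissible, because
$$(\partial_b^2-\partial_z^2)(b^2-z^2)_+^{1/2}=(b^2-z^2)_+^{-1/2}.$$
It has constant potential and mass $-t''(b)$, so it equals $-t''(b)\nu_b$. Combining these facts gives $\partial_z^2\mu_b=t'(b)\,\partial_b\nu_b$. Pairing with $z^2$ yields
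$$2t=t'(b)^2\,\frac{d^2m_2}{dt^2}.$$
With (5.4), this is the required formula.

It remains to compute $t'(b)$. Let $f,g$ be densities with analytic numerators $h_f,h_g$, not necessarily even. Then
$$\int f\,(L*g)'+\int g\,(L*f)'=-\frac{h_f(b)h_g(b)-h_f(-b)h_g(-b)}{b}.$$
Indeed, the contribution of $E$ cancels because $E'$ is odd. For the logarithm, take $b=1$, $h_f=T_j$ and $h_g=T_k$. The left side is then
$$-2\int_{-1}^1\frac{U_{j+k-1}(x)}{\pi\sqrt{1-x^2}}\,dx=-\big(1-(-1)^{j+k}\big),$$
where $U_{j+k-1}$ is the Chebyshev polynomial of the second kind.

Apply this identity to $f=\nu_b$ and $g=\partial_z\mu_b$. The left side is $1$. The relation $\partial_b\mu_b=t'(b)\nu_b$ gives
$$h_g(\pm b)=\mp\pi bH(b,b)=\mp t'(b)h_b(b).$$
Hence $1=2t'(b)h_b(b)^2/b$. ∎

### 5.3 Proof of Theorem 1.4

We use Jacobi's theta and elliptic functions as in [WW], with small nome $q=e^{i\pi T}>0$ and modulus $k=\theta_2^2/\theta_3^2$. Define $z(v)$ and $b$ by
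$$e^{z(v)}=\frac{1+k\,\mathrm{sn}(\theta_3^2v)}{\mathrm{dn}(\theta_3^2v)},\qquad\tanh b=k .$$
The function $e^z$ is elliptic of order two. Modulo $2\pi i$,
$$z(\pi-v)=z(v)=-z(v+\pi),\qquad z(v+\pi T)=z(v)+i\pi .$$
So $z$ maps the annulus $0<\mathrm{Im}\,v<\pi\,\mathrm{Im}\,T$, with $v$ taken modulo $2\pi$, conformally onto the cylinder $\mathbb C/2\pi i\mathbb Z$ slit along $[-b,b]$ and $i\pi+[-b,b]$. The ends $z=\pm\infty$ correspond to $v_0=\pi(1+T)/2$ and $v_0+\pi$. The standard differentiation formulas give
$$z(\pi/2)=b,\qquad z''(\pi/2)=-\theta_2^2\theta_3^2,\qquad q\frac{db}{dq}=\tfrac12\theta_2^2\theta_3^2 .$$

Write $\alpha=y+y^{-1}$ with $y=e^{-2i\eta}>1$. Following the approach of [EK], put
$$\psi(v)=\frac{\theta_1'(0)\,\theta_1(v-v_0+\eta)}{\theta_1(v-v_0)\,\theta_1(\eta)},\qquad 
\Psi(v)=-\frac{\psi(v)-\psi(2\pi T-v)}{1+y}.$$
The function $\psi$ has period $\pi$, has residue $1$ at $v_0$, and satisfies $\psi(v+\pi T)=y\psi(v)$. Hence $\Psi$ has period $\pi$ and residue $-1$ at $v_0$, and
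$$\Psi(2\pi T-v)=-\Psi(v),\qquad\Psi(v)-\Psi(-v)=\alpha\,\Psi(v+\pi T). \tag{5.5}$$

Define $\omega(z(v))=\Psi(v)/z'(v)$. By the first identity in (5.5), $\omega$ extends holomorphically across $i\pi+[-b,b]$, including its endpoints. It is odd, and tends to $\pm1$ at $\pm\infty$. Its jump across $[-b,b]$ is a multiple of $(\Psi(v)+\Psi(-v))/z'(v)$, which is admissible. By Liouville's theorem,
$$\omega(z)=\int_{-b}^b\coth\frac{z-z'}2\,f(z')\,dz'$$
for an admissible density $f$ of mass one.

The second identity in (5.5) says that $\omega(z+i0)+\omega(z-i0)=\alpha\,\omega(z+i\pi)$ on $(-b,b)$. Since $L'(z)=\coth\frac z2-\frac\alpha2\tanh\frac z2$, this means $(L*f)'=0$. Thus $f=\nu_b$.

Near $z=b$ we have $\omega^2\sim4h_b(b)^2/(z^2-b^2)$ and $z'(v)^2\sim2z''(\pi/2)(z-b)$. Also
$$\Psi(\pi/2)=(y-1)\psi(\pi/2)=(y^{1/2}-y^{-1/2})\,\theta_2\theta_3\,\frac{\theta_4(\eta)}{\theta_1(\eta)} .$$
Lemma 5.1 and the product formulas for theta functions now give
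$$\frac{db}{dt}=\frac{\Psi(\pi/2)^2}{2z''(\pi/2)}=-\frac{\alpha-2}{2}\,\frac{\theta_4(\eta)^2}{\theta_1(\eta)^2}=\frac{\Pi(q)^2}{2q^{1/2}} .$$
This proves the second formula in (5.3). Using the Fourier series of $\mathrm{sn}^2$, we also get
$$q\frac{dt}{dq}=-\frac{\theta_2^2\theta_3^2}{\alpha-2}\,\frac{\theta_1(\eta)^2}{\theta_4(\eta)^2}=\frac4{\alpha-2}\sum_{j\ge1}\frac{jq^j}{1-q^{2j}}\,(y^j+y^{-j}-2). \tag{5.6}$$
Expand $q^j/(1-q^{2j})=\sum_{l\ \mathrm{odd}}q^{jl}$, integrate, and sum over $j$. The result is $t=t(q)$, which completes the proof of (5.3).

We now return to the other factors in (5.1). The factor $\exp(\lambda_e\Theta)$ adds a constant to $F_{M,0}'''$. The weight of $\langle\Omega,\Omega\rangle$ is
$$\prod_{j<N}\Big(\frac{\sinh(j\hbar/2)}{j\hbar/2}\Big)^{N-j};$$
see [GLM, Section 6]. Its planar free energy has third derivative $\frac12\coth\frac\tau2-\frac1\tau$. Rescaling (5.3) gives both formulas of the theorem.

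Finally, $X_{6,0}$ is the mapping torus of the hyperelliptic involution $\iota$ of a genus two surface. Choose a pseudo-Anosov class $\varphi$ that acts trivially on homology [Th]. Since $\iota$ is central, $\iota\varphi$ is pseudo-Anosov, and so its mapping torus is hyperbolic [Th]. Both mapping tori have first homology $\mathbb Z\oplus(\mathbb Z/2)^4$ and Alexander polynomial $(X+1)^4$. When $b_1=1$, these data determine the LMO invariant, by Lieberum's theorem [Li]. So the two free energies agree. ∎

As a check, (5.3) gives
$$\mathcal F=\Big(\frac1{12}-\frac\alpha8\Big)t^3+\Big(\frac1{288}+\frac\alpha{192}+\frac{\alpha^2}{64}\Big)t^4+\cdots,$$
in agreement with a direct Wick expansion.

### 5.4 Proof of Theorem 1.3

Take $M=X_{6,1}$, or the hyperbolic manifold above. In product form, (5.6) reads
$$\frac{dt}{dq}=4\,\Pi(q)^{-2}\prod_{j\ge1}(1-q^{2j})^4(1+q^j)^4 .$$
On $(-1,0]$ the function $\Pi$ has no zeros, and it has simple poles at $q_j=-y^{-1/(2j)}$ for $j\ge1$. So $t$ is analytic and strictly increasing on this interval, and $t(q)-t(q_j)$ vanishes to order exactly three at $q_j$.

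As $\delta\to0^+$, a Riemann sum gives
$$t(-e^{-\delta})=-4\sum_{l\ \mathrm{odd}}\frac{\tanh(l\delta/2)}{l\,(\alpha+2\cosh l\delta)}\ \longrightarrow\ t_\infty=-2\int_0^\infty\frac{\tanh(x/2)}{\alpha+2\cosh x}\,\frac{dx}x .$$
This limit is finite. The points $\tau_j$ corresponding to the $q_j$ are therefore distinct and real, and they converge to a finite limit. By Theorem 1.4, the branch of $F_{M,0}'''$ near $q_j$ behaves like a nonzero multiple of $(\tau-\tau_j)^{-4/3}$. So every $\tau_j$ is a branch point.

Let $S$ be closed and discrete. Then some $\tau_j$ lies outside $S$. Consider the critical points and poles of $t$, together with the points where $\tau\in S\cup2\pi i\mathbb Z$. They form a discrete subset of $|q|<1$. Join a point near $q=0$ to $q_j$ by a path that avoids this subset, except at its endpoint. The image of the path lies in $\mathbb C\setminus S$, and $F_{M,0}'''$ is unbounded along it. Hence $F_{M,0}$ cannot be continued to the end of this path. ∎

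**Remark 5.2.** The same argument shows that $\rho_{X_{r,0},0}\le2^{2-r}|t_\infty|\le C2^{-r}$. The manifold $X_{r,0}$ has a surgery diagram with $O(r)$ crossings. So the radius itself, and not only the constant in Theorem 1.1(a), can depend exponentially on $c$.

## 6 Future directions

In the examples of Theorem 1.2, only the planar radius is exceptional. These examples are surgeries on composite knots, and we have not made them hyperbolic.

**Question 6.1.** *Is $\rho_{M,g}$ independent of $g\ge1$? Is there a hyperbolic homology sphere with $\rho_{M,0}\neq\rho_{M,1}$?*

Theorem 1.3 excludes discrete singular sets, but not countable ones.

**Question 6.2.** *Do the $F_{M,g}$ always continue along all paths that avoid some countable set?*
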